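# Bäcklund transformations from the Painlevé test: a characterisation of the second Painlevé hierarchy in all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson, Joshi and Pickering derived the auto-Bäcklund transformations of the second Painlevé hierarchy from a modified truncation of its Painlevé expansion. We show that a transformation of this kind is a consequence of the Painlevé test at a single family of poles, for polynomial equations of any order.

We then prove a converse. The modified truncation succeeds for two families only for the generalised second Painlevé and Fordy–Gibbons hierarchies. More generally, in every order $m\ge5$ we classify the equations of Bureau symbol P1 that have no term $VV^{(m-1)}$ and have two principal families without a resonance at $1$. They are the members of these two hierarchies and their derivatives. The bound $m\ge 5$ is sharp.

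Key words: Bäcklund transformations, Painlevé hierarchies, Painlevé classification

## 1. Introduction

The six Painlevé equations were found by classifying second order ordinary differential equations (ODEs) without movable branch points [1]. For polynomial equations, this programme was carried to order three by Chazy and Cosgrove [2, 3], and to order four by Cosgrove [4]. Some fifth order equations are known [5], and Sobolevsky [6] has treated quadratic equations of arbitrary order. The general polynomial case remains open from order five onwards.

We consider the polynomial class with Bureau symbol P1,
$$E\equiv V^{(m)}+\cdots=0,\qquad m\ge2. \tag{1.1}$$
Here $E$ is a polynomial in $V$ and its derivatives, with coefficients analytic in $X$. Giving $V^{(j)}$ weight $j+1$, we require every term to have weight at most $m+1$. The terms of weight $m+1$ are called dominant.

The first example is $P_{II}$, that is $V''=2V^3+XV+\alpha$. It has two families of poles, with residues $\pm1$ and resonances $-1,4$. It can be written as
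$$(\partial+2V)H+J=0,\qquad H=V'-V^2-\tfrac12X,\qquad J=\tfrac12-\alpha,$$
where $\partial=d/dX$. Its Bäcklund transformation is $\tilde V=V+J/H$, $\tilde J=-J$.

Airault [7] gave this transformation for the whole $P_{II}$ hierarchy. Clarkson, Joshi and Pickering [8] derived it by modifying the truncation method of [9]. Their approach was extended to other Painlevé equations in [10], which also reports its extension by Joshi and Pickering to the modified Sawada–Kotera hierarchy. Hone [11] obtained Bäcklund transformations from Miura maps, and Bobrova [12] treated the $P_{II}$ hierarchy with lower order flows added. Sasano [13] recovered the fourth order member from holomorphy conditions. Each of these works starts from a given equation or hierarchy.

Here we start from the singularities and determine the equation. We call a family of simple poles *admissible* if it passes the Painlevé test with a full set of arbitrary constants and has no resonance at $1$. We prove three results, with no upper bound on the order.

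* One admissible family with the resonances of the $P_{II}$ hierarchy forces the form $(\partial+2W)H+J=0$, which carries a Bäcklund transformation (Theorem 1). This contains the transformations of [7, 8].
* The modified truncation of [8] succeeds for two families only for the generalised $P_{II}$ and Fordy–Gibbons hierarchies (Theorem 2).
* Suppose that $m\ge5$ and that $E$ has no term $VV^{(m-1)}$. Then two admissible families force the equation to be a member of one of these hierarchies, or the derivative of a member (Theorem 3). No truncation, Lax pair or symmetry is assumed.

Several of our tools have precedents. Sums of resonances and Riccati variables are used in [6]. The integrality argument of section 4.1 is modelled on that of Adler and van Moerbeke for Toda systems [14], and our use of quadratic terms on the symbolic method [15]. The homogeneous polynomials of section 2 correspond to the known symmetries of the sinh-Gordon and Tzitzéica equations, singled out by Zhiber and Shabat [16]. We prove what we need about them.

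## 2. The $P_{II}$ and Fordy–Gibbons hierarchies

All our arguments are local. We write $\mathcal O$ for the functions analytic in a disc, which we shrink when necessary. The rings $\mathbb C\{U\}$ and $\mathcal O\{U\}$ consist of polynomials in $U$ and its derivatives. We write $G^\circ$ for the value of $G$ at $V\equiv1$.

Fix distinct nonzero constants $b_1,b_2$ and set $U_i=V'-b_iV^2$. Note that $G^\circ=0$ whenever $G\in\mathbb C\{U_i\}$ is homogeneous of odd weight. By a *flow* we mean a nonzero homogeneous polynomial $F$, of weight $w+1\ge2$, such that
$$F=(\partial+2b_1V)K_1=(\partial+2b_2V)K_2,\qquad K_i\in\mathbb C\{U_i\}. \tag{2.1}$$

We first observe that $\mathbb C\{U_1\}\cap\mathbb C\{U_2\}=\mathbb C$. Otherwise, take a nonconstant homogeneous element $G$ of least weight, and let $N$ be its order. Then $\partial G/\partial V^{(N)}$ lies in both rings, so it is a nonzero constant, say $1$. Hence $G$ is $U_i^{(N-1)}$ plus products. Its coefficient of $VV^{(N-1)}$ is then $-2b_i$ (or $-b_i$ if $N=1$) for both $i$, which is impossible.

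For a flow of order $N$, the derivative $\partial F/\partial V^{(N)}=\partial K_i/\partial V^{(N-1)}$ also lies in both rings. So every flow contains the term $V^{(w)}$, and flows of equal weight are proportional.

Next put $V=c/X$. Then $F=P(c)X^{-w-1}$, where
$$P(c)=(2b_ic-w)\,k_i(c) \tag{2.2}$$
and $k_i$ is a polynomial in $c(1+b_ic)$ of some degree $d\le w/2$. We have $P\not\equiv0$, because $F$ has a linear term. The roots of $P$ sum to $(w-2d)/(2b_i)$ for both $i$, so $w=2d$. Thus $w=2n$ is even, and $F^\circ$, the coefficient of $c^{w+1}$, is nonzero. We write $F_n=V^{(2n)}+\cdots$ for the normalised flow and $K_{n,i}$ for its two factors. Then
$$2b_iK_{n,i}^\circ=F_n^\circ\ne0 . \tag{2.3}$$

For $(b_1,b_2)=(1,-1)$ the flows are those of the modified KdV hierarchy:
$$F_n=(\partial+2V)\mathcal L_n[V'-V^2],\qquad \partial\mathcal L_{n}=(\partial^3+4U\partial+2U')\mathcal L_{n-1},\qquad \mathcal L_0=\tfrac12 . \tag{2.4}$$
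Their second factorisation follows from their being odd in $V$.

For $(b_1,b_2)=(1,-\frac12)$ we use the factorisations of Fordy and Gibbons [17]:
$$L=(\partial+V)\partial(\partial-V)=\partial^3-2U_2\partial-U_2',\qquad (\partial-V)(\partial+V)\partial=\partial^3+U_1\partial .$$
These operators are conjugate, and the residue of a commutator of pseudodifferential operators is a total derivative. Hence $\int\operatorname{res}L^{(2n+1)/3}$ is a functional of $U_1$ and also of $U_2$. Its variational derivative with respect to $V$ therefore has both forms (2.1). For constant $V$ the residue is $\binom{(2n+1)/3}{n+1}(-V^2)^{n+1}$. So we obtain a flow whenever $n\not\equiv1\pmod3$.

There is no flow for this pair when $n\equiv1\pmod 3$. In that case the roots $n$ and $-2n$ of the linear factors in (2.2) are both congruent to $1$ modulo $3$. The integer roots of $P$ not congruent to $1$ would then be permuted by both $c\mapsto-1-c$ and $c\mapsto2-c$. They include $0$, so they would be infinite in number.

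For either pair we now define
$$\mathcal F\equiv F_n+\sum_{j=1}^{n-1}t_jF_j+(\kappa X+t_0)V+\alpha=0, \tag{2.5}$$
where $t_j,\kappa,\alpha$ are constants and only existing flows occur. These are the *generalised $P_{II}$ hierarchy* and the *generalised Fordy–Gibbons hierarchy*. We allow the autonomous case $\kappa=0$. For each $i$,
$$\mathcal F=(\partial+2b_iV)H_i+J_i,\qquad H_i=K_{n,i}+\sum_j t_jK_{j,i}+\frac{\kappa X+t_0}{2b_i},\qquad J_i=\alpha-\frac{\kappa}{2b_i}. \tag{2.6}$$

## 3. Bäcklund transformations from one family of poles

### 3.1 Painlevé analysis and normal forms

Let $z=X-X_0$. A *family* of (1.1) is a nowhere vanishing $c\in\mathcal O$ such that, for every $X_0$, the function $c(X_0)/z$ annihilates the dominant terms with coefficients frozen at $X_0$. Its *resonances* are the $m$ values of $r$ for which $z^{r-1}$ solves the linearisation of those terms. The family is *admissible* if:

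1. its resonances are $-1$ and $m-1$ distinct integers $r\ge2$;
2. for every $X_0$ there is a formal solution $V=\sum_{j\ge0}v_jz^{j-1}$, with $v_0=c(X_0)$, in which $v_r$ is arbitrary at each positive resonance.

We shall use the condition
$$\text{$E$ has no term $VV^{(m-1)}$.} \tag{C}$$
It says that the coefficient $\partial E/\partial V^{(m-1)}$ depends only on $X$. Admissibility and (C) are preserved by the usual equivalence transformations
$$V=\lambda(X)\,\bar V(Y(X))+\mu(X),\qquad \lambda Y'\ne0, \tag{3.1}$$
followed by division by the leading coefficient.

Condition (C) is equivalent to the resonances summing to $1+2+\cdots+m$. The positive resonances of an admissible family then exceed $2,3,\dots,m$ by a total of $2$. This leaves two patterns:
$$\text{type I: } -1,2,\dots,m-1,\ m+2;\qquad\quad \text{type II: } -1,2,\dots,m-2,\ m,\ m+1.$$

Since $1$ is not a resonance, $v_1$ is a function of $X_0$ alone. Put $b=-1/c$, $s=v_1-c'$ and
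$$W=b(V-s),\qquad U=W'-W^2 .$$
Along the family, $W=-1/z+\sum_{j\ge2}w_jz^{j-1}$, so $U$ is a power series. Moreover $U^{(j-2)}(X_0)$ is a nonzero multiple of $w_j$ plus a polynomial in earlier coefficients. We may therefore use it as the arbitrary datum at a resonance $j$.

Rewritten in $W$ and made monic, the equation has a unique expansion
$$E=\sum_kW^kG_k,\qquad G_k\in\mathcal O\{U\}. \tag{3.2}$$
By weight, $G_k$ has order at most $m-1-k$ in $U$. By (C), $G_1=2U^{(m-2)}+\cdots$.

*Type I.* Here $X_0$ and $U(X_0),\dots,U^{(m-3)}(X_0)$ are arbitrary. Suppose the highest power in (3.2) is $k\ge2$. The coefficient of $z^{-k}$ shows that $G_k$ vanishes for all these data, so $G_k\equiv0$. Hence $E=G_0+WG_1$.

Dividing $G_0$ by $G_1'$ and $G_1$, and using weights, gives $E=(\partial+2W+\beta)H+J$. Here $H=G_1/2$, $\beta\in\mathcal O$, and $J$ has order at most $m-3$ in $U$. We multiply by $\Lambda=\exp\int\beta$ and absorb this factor into $H$ and $J$, which removes $\beta$.

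The coefficients of $z^{-1}$, $z^0$ and $z$ now give $H=0$, $H'=J$ and $J'=0$ at $X_0$. By weight, $J'=(\nu U+g)H+R$, with $\nu,g\in\mathcal O$ and $R$ of order at most $m-3$. As $R$ vanishes for all the arbitrary data, $R\equiv0$. Thus
$$\Lambda E=(\partial+2W)H+J,\qquad \partial J=(\nu U+g)H,\qquad H=\Lambda U^{(m-2)}+\cdots, \tag{3.3}$$
with $H,J\in\mathcal O\{U\}$.

*Type II* ($m\ge5$). Now the data up to $U^{(m-4)}(X_0)$ are arbitrary, and so is $U^{(m-2)}(X_0)$. The same argument gives $G_k\equiv0$ for $k\ge3$.

Write $G_2=\gamma U^{(m-3)}+\cdots$. The last two resonances are then the roots of $t(t-1)-2t+\gamma$, where $t=r-m+1$, so $\gamma=2$. With $H=G_2/2$, division gives
$$E=H''+2WH'+2W^2H+\beta_0H'+\beta_1WH+(\lambda U+\delta)H+WR_1+R_0 .$$
Here $\beta_0,\beta_1,\lambda,\delta\in\mathcal O$, and $R_0,R_1$ have order at most $m-4$.

The coefficients of $z^{-2}$, $z^{-1}$ and $z^0$ give in turn $H=0$, $R_1=0$ and $(\beta_0-\beta_1)H'+R_0=0$ at $X_0$. The value $H'(X_0)$ is a further arbitrary datum. Hence $R_0\equiv R_1\equiv0$ and $\beta_0=\beta_1$. Using $W^2=W'-U$, we obtain
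$$E=\partial(\partial+2W)H+\beta(\partial+W)H+(\nu U+g)H,\qquad H=U^{(m-3)}+\cdots, \tag{3.4}$$
for some $\beta,\nu,g\in\mathcal O$.

*The converse for constant $J$.* An equation (3.3) with $J$ constant always has an admissible family of type I. Linearising at $W=-1/z$ gives the resonances of that type. Along the family, write $H=\sum h_kz^k$. The equation becomes
$$h_0=0,\qquad h_1=J,\qquad (k-2)h_k+2\sum_{j\ge2}w_jh_{k-j}=0\quad(k\ge2).$$
The condition at $k=2$ holds identically, and each $h_k$ determines $w_{m+k}$.

If the equation is differentiated, $J$ becomes one more arbitrary constant and the family is admissible of type II. By (2.6), both $\mathcal F=0$ and $\partial\mathcal F=0$ therefore have two admissible families.

### 3.2 Derivation of the Bäcklund transformation

Let $W$ solve (3.3), with $H\not\equiv0$, and set
$$\tilde W=W+J/H. \tag{3.5}$$
Using $H'=-2WH-J$, we find
$$\tilde W'-\tilde W^2=U+\frac{J'}{H}=(1+\nu)U+g,\qquad H'+2\tilde WH-J=0 .$$
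Where $\nu\ne-1$, the first relation expresses $U$ in terms of $\tilde W$. The second is then an equation of the form (3.3) for $\tilde W$, and applying (3.5) to it returns $W$. We have proved the following.

**Theorem 1.** *An equation (1.1) with an admissible family of type I has the form (3.3). Where $\nu\neq-1$, formula (3.5) is an invertible Bäcklund transformation, on solutions with $H\not\equiv0$, onto another equation of that form and order. If $J$ is constant, it is the auto-Bäcklund transformation $J\mapsto-J$.*

We shall see that $\nu=0$ whenever $m$ is even. For (2.6) the theorem gives
$$\tilde V=V+\frac{J_i}{b_iH_i},\qquad \tilde\alpha=\frac{\kappa}{b_i}-\alpha,\qquad i=1,2 .$$
When $J_i=0$, the equation $H_i=0$ is a special integral. The transformations of [7, 8] are the case $(b_1,b_2)=(1,-1)$, $t_j=0$, $\kappa=-1$.

### 3.3 When the modified truncation succeeds

In this subsection we assume neither (C) nor admissibility. For $W=b(X)(V-s(X))$, the truncated expansion of [8] is
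$$W=\tilde W-\varphi'/\varphi,\qquad \tilde W=\varphi''/(2\varphi').$$
It preserves $U$. Following [8], we say that the modified truncation *succeeds* if the following two conditions hold, for some nonzero $\Lambda\in\mathcal O$ and constants $\theta\ne\tilde\theta$.

First, substitution into $\Lambda E$ leaves exactly the powers $\varphi^{-1}$ and $\varphi^0$. This means that $\Lambda E=G_0+WG_1$, with $G_0,G_1\in\mathcal O\{U\}$ and $G_1\not\equiv0$.

Second, let $\tilde W$ be any solution of $\Lambda E=\tilde\theta$ with $G_1\not\equiv 0$. Requiring $W$ to solve $\Lambda E=\theta$ gives $\varphi'/\varphi=(\tilde\theta-\theta)/G_1$. This must be compatible with $\tilde W=\varphi''/(2\varphi')$.

Compatibility says that $(\partial+2\tilde W)G_1-(\tilde\theta-\theta)$ vanishes on these solutions. This polynomial has weight at most $m+1$, so it equals $\Lambda E-\tilde\theta$ times a function of $X$. Comparing coefficients of $\tilde W$ shows that the function is $2$. Hence
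$$\Lambda E=\tfrac12(\partial+2W)G_1+\tfrac12(\theta+\tilde\theta).$$
The steps are reversible. Thus *the modified truncation succeeds exactly when the equation has the form (3.3) with $J$ constant*. In that case (C) holds, the family is admissible of type I, and $\nu=0$.

## 4. Equations with two families: dominant terms

We now assume (C) and two admissible families $c_1\ne c_2$. In this section we freeze the coefficients at an arbitrary point and write $E$ for the dominant terms.

Let $b_i=-1/c_i$ and $U_i=V'-b_iV^2$. We drop the index when treating one family. By (3.3) and (3.4) there are a constant $\nu$ and a homogeneous $H=U^{(w-2)}+\cdots\in\mathbb C\{U\}$ such that
$$\mathcal PH\equiv\partial(\partial+2bV)H+\nu bUH=\begin{cases}\partial E,& w=m\quad\text{(type I)},\\ E,& w=m-1\quad\text{(type II)}.\end{cases} \tag{4.1}$$
In type I we also have $E=(\partial+2bV)H+J$ with $J\in\mathbb C\{U\}$.

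### 4.1 Three necessary conditions

*Scaling solutions.* Evaluate (4.1) for family $i$ on the solution $V=c_j/X$ of the other family. Put $\ell_i=b_i/b_j$, so that $\ell_1\ell_2=1$ and $\ell_i\ne1$. Then $bV=-\ell/X$, $bU=\ell(1-\ell)/X^2$ and $H=hX^{-w}$ for a constant $h$. Either $h=0$, or
$$(w+1)(w+2\ell)+\nu\ell(1-\ell)=0. \tag{4.2}$$

The perturbation $\delta V=X^{-2\ell}$ leaves $U$ unchanged to first order. It therefore changes $E$ by $2bH\,\delta V$ in type I, and by the derivative of this in type II. If $h=0$, it follows that $1-2\ell$ is a resonance of the other family. This resonance is not $-1$, so it is an integer at least $2$. Thus for each $i$,
$$\ell_i\in\{-\tfrac12,-1,-\tfrac32,\dots\}\quad\text{or (4.2) holds.} \tag{4.3}$$

*Quadratic terms.* Let $\sigma$ be the linear functional with $\sigma(V^{(k)}V^{(l)})=(-1)^k$ for $k+l$ even, and $\sigma=0$ on all other monomials. It vanishes on total derivatives.

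If $w$ is even, then $\sigma(\mathcal PH)=\nu b\,\sigma(V'V^{(w-1)})=-\nu b$. In particular, type I with $m$ even forces $\nu=0$.

If $w$ is odd, let $H_{(2)}$ be the quadratic part of $H$. The quadratic part of $\mathcal PH$ is $\partial Q$, where
$$Q=\partial H_{(2)}+2bVV^{(w-1)}+\nu b\Big(V'V^{(w-2)}-V''V^{(w-3)}+\cdots\pm\tfrac12\big(V^{((w-1)/2)}\big)^2\Big).$$
So $\sigma(Q)=2b-\frac12(w-2)\nu b$. Accordingly, define
$$\sigma_i=-\nu_ib_i\quad(w_i\text{ even}),\qquad \sigma_i=2b_i-\tfrac12(w_i-2)\nu_ib_i\quad(w_i\text{ odd}).$$

If $m$ is odd, both numbers equal $\sigma(E)$. If $m$ is even and $\nu_1\nu_2\ne0$, both families have type II and they share the same $Q$. Hence
$$\sigma_1=\sigma_2\qquad\text{whenever }\nu_1\nu_2\ne0. \tag{4.4}$$

*Linearisation at a constant.* Put $G_*(\xi)=\sum_j\xi^j(\partial G/\partial V^{(j)})^\circ$. For homogeneous $H\in\mathbb C\{U\}$ of weight $w$, the chain rule gives
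$$H_*=(\xi-2b)\eta(\xi), \tag{4.5}$$
where $\eta$ has the parity of $w$. For our $H$ write $\eta=\xi^{w-2}+\tau\xi^{w-4}+\cdots$. Then
$$(\mathcal PH)_*=\Gamma(\xi)\eta(\xi)+bH^\circ\big((2+\nu)\xi-2\nu b\big),$$
where
$$\Gamma=(\xi-2b)(\xi^2+2b\xi-\nu b^2)=\xi^3-p\xi+2\nu b^3,\qquad p=(4+\nu)b^2 .$$

Let $m\ge5$ and write $E_*=\xi^m+e_2\xi^{m-2}+e_3\xi^{m-3}+\cdots$. Since $H^\circ=0$ for odd $w$, we get
$$e_2=\tau-p,\qquad e_3=2\nu b^3,\qquad e_5=e_3\tau\ \ \text{if } w\ge5. \tag{4.6}$$
For $m=5$ we also need $e_4$. In type II we then have $w=4$ and $H^\circ=-\frac12b\tau$. This gives
$$\text{type I: } e_4=-p\tau;\qquad \text{type II: } e_4=-\tfrac12(10+3\nu)b^2\tau,\quad e_5=\tfrac32e_3\tau. \tag{4.7}$$

### 4.2 The constants $\nu_i$ vanish for $m\ge5$

By (4.6), $\nu_1b_1^3=\nu_2b_2^3$. Suppose that this number is nonzero. Scale $V$ so that $b_1=1$ and $b_2=\rho=\ell_2$. If the types differ, let family 1 have type I; then $m$ is odd.

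Unless $m=5$ and the types differ, comparing $e_5$ and $e_2$ gives $\tau_1=\tau_2$ and $p_1=p_2$. We treat the case $p_1=p_2$ first.

*The case $p_1=p_2$.* The two cubics $\Gamma$ coincide, so their roots are $2$, $2\rho$ and $-2(1+\rho)$. Hence
$$\nu_i=4(1+\ell_i)/\ell_i^2,\qquad\rho\ne-1 .$$
Equation (4.2) becomes
$$2(w-1)\ell^2+w(w+1)\ell+4=0 .$$
As $w\ge4$, the left side is negative at $\ell=-1/w$ and at $\ell=-2$. So one root lies in $(-1/w,0)$ and the other lies below $-2$.

Apply (4.3) to both $\rho$ and $1/\rho$. The only value allowed in $(-2,-\frac12)$ is $-1$, which is excluded. Therefore
$$\rho\le-2,\qquad\text{or}\quad\rho=-\tfrac12,\qquad\text{or}\quad-1/w_2<\rho<0. \tag{4.8}$$
We now impose (4.4), with $\nu_1b_1=4\rho(1+\rho)$ and $\nu_2b_2=4(1+\rho)/\rho$.

* If $w_1=w_2$ is even, then $\rho^2=1$, which is impossible.
* If $w_1=w_2=w$ is odd, then $\rho+1/\rho=-2-1/(w-2)$. Since $w\ge5$, this puts $\rho$ in $(-2,-\frac12)$, contrary to (4.8).
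* If $w_1=m$ and $w_2=m-1$, then $(m-2)\rho^2(1+\rho)=3\rho+2$. For $\rho\le-2$ the left side has the larger modulus. The value $\rho=-\frac12$ requires $m=6$, but $m$ is odd. For $-1/(m-1)<\rho<0$ the left side is less than $1$ and the right side exceeds $1$.

*The case $p_1\ne p_2$.* Now $m=5$ and the types differ. From $e_5$ we have $\tau_1=\frac32\tau_2$, and from $e_2$ this is nonzero. Comparing $e_4$ gives $3p_1=(10+3\nu_2)\rho^2$. With $\nu_1=\nu_2\rho^3$, this relation and (4.4) read
$$12-10\rho^2=3\nu_2\rho^2(1-\rho),\qquad \nu_2\rho(3\rho^2-2)=4 .$$
Eliminating $\nu_2$ gives
$$15\rho^4-34\rho^2+6\rho+12=0 .$$

If $2\rho$ is an integer, then so is $\rho$, since the leading coefficient is odd. But the quartic equals $-13$ at $\rho=-1$ and is positive for $\rho\le-2$.

So (4.2) must hold for family 2, and it becomes
$$5\rho^3+10\rho^2-4\rho-6=0 .$$
The quartic modulo this cubic is $38\rho^2-24$. The cubic is irreducible over $\mathbb Q$ by Eisenstein's criterion at $2$, so there is no common root.

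Every case is contradictory. Hence $\nu_1=\nu_2=0$.

### 4.3 Identification of the dominant terms

This subsection uses only $\nu_1=\nu_2=0$, so for type I it is valid for all $m\ge2$.

Equation (4.2) now says $\ell=-w/2$. By (4.3), $2\ell_1$ and $2\ell_2$ are negative integers, and their product is $4$. After relabelling and scaling,
$$(b_1,b_2)=(1,-1)\quad\text{or}\quad(1,-\tfrac12). \tag{4.9}$$

On $V=c/X$, the coefficient of $X^{-m-1}$ in $E$ is a nonzero polynomial in $c$. It is a constant multiple of $(2b_ic-w_i)k_i(c)$, with $k_i$ as in (2.2). Summing its roots gives
$$(w_1-2d)/b_1=(w_2-2d)/b_2,\qquad 2d\le w_1,\,w_2 .$$
Since $b_1b_2<0$, we get $w_1=w_2=2d$.

The two families therefore have the same type. The dominant terms are $F_n$ in type I, where $m=2n$, and $\partial F_n$ in type II, where $m=2n+1$.

## 5. Equations with two families: non-dominant terms

### 5.1 Normalisation

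We restore the dependence on $X$. By (4.9) and continuity, $b_2/b_1$ is constant. So multiplying $V$ by a function makes both $b_i$ constant, with the values (4.9).

Now apply (3.1) with $\lambda=Y'$. The shifts $s_i$ of section 3.1 transform by
$$s_i=c_i\frac{Y''}{2Y'}+Y'\bar s_i+\mu .$$
As $c_1\ne c_2$, we can choose $Y$ and $\mu$ so that $\bar s_1=\bar s_2=0$. Then (3.3) or (3.4) holds with $W_i=b_iV$ and $\nu_i=0$.

Let $\partial_0$ denote differentiation with the coefficients frozen. A dot denotes differentiation of the coefficients alone. Put $\mathcal D_i=\partial_0+2b_iV$ and $K_i=K_{n,i}$.

**Lemma.** *Let $A_i\in\mathbb C\{U_i\}$ be homogeneous of weight $2n-1$, and let $\beta_i\in\mathbb C$. If $\beta_1K_1+\mathcal D_1A_1=\beta_2K_2+\mathcal D_2A_2$, then $\beta_i=0$ and $A_i=0$.*

*Proof.* Setting $V=1$ and using (2.3) gives $\beta_1/b_1=\beta_2/b_2$. By (4.5), the linearisation of each side is
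$$\beta_i(\xi-2b_i)\eta_i+(\xi^2-4b_i^2)\zeta_i ,$$
with $\eta_i$ even and monic and $\zeta_i$ odd. The even parts give $\beta_1b_1\eta_1=\beta_2b_2\eta_2$.

Suppose $\beta_1\ne0$. Then $b_2=-1$, $\beta_2=-\beta_1$ and $\eta_1=\eta_2$. The odd parts at $\xi=2$ give $\eta_1(2)=0$. But here $K_1=\mathcal L_n$. Linearising the recursion (2.4) at $U=-1$ gives $\eta_1(2)=2\mathcal L_{n-1}^\circ$, which is nonzero by (2.3) or because $\mathcal L_0=\frac12$.

Hence $\beta_1=\beta_2=0$. There is no flow of even weight, so $A_1=A_2=0$. ∎

### 5.2 Families of type I

In (3.3) we have $\partial J_i=g_iH_i$. If $g_i\not\equiv0$, the highest weight part on the right is a nonzero multiple of $K_i$, which does not vanish at $V=1$. The highest weight part on the left is a $\partial_0$-derivative, which does. So $g_i=0$ and $J_i$ is constant.

Divide by $\Lambda_i$, and write $H_i/\Lambda_i=K_i+A_i+\cdots$ in decreasing weights. The terms of weight $m$ in $E$ are $(\Lambda_i'/\Lambda_i)K_i+\mathcal D_iA_i$. By the Lemma, applied at each $X$, the $\Lambda_i$ are constant. After renaming,
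$$E=(\partial+2b_iV)H_i+J_i,\qquad H_i\in\mathcal O\{U_i\},\quad J_i\in\mathbb C,\quad i=1,2. \tag{5.1}$$

We claim that every polynomial with the two representations (5.1) is a constant linear combination of flows, $XV$, $V$ and $1$. We use induction on its weight.

If the weight is at least $2$, section 2 shows that the highest weight part is $t(X)F_j$ for some $j$. The next part is $t'K_{j,i}+\mathcal D_iA_i$, so $t'=0$ by the Lemma. We subtract $tF_j$ and continue.

What finally remains is $fV+f'/(2b_i)+J_i$, with $f\in\mathcal O$. This is independent of $i$, so $f'$ is constant. The claim follows, and $E=\mathcal F$.

### 5.3 Families of type II

Here $w=m-1=2n\ge4$. In (3.4), write $H_i=K_i+A_i+B_i+C_i+\cdots$ in decreasing weights. The terms of weight $w+1$ in $E$ are
$$\tfrac12\beta_i(F_n+\partial_0K_i)+\partial_0\mathcal D_iA_i .$$
Setting $V=1$ gives $\beta_1=\beta_2$. Then $\frac12\beta_iK_i+\mathcal D_iA_i$ is independent of $i$. By the Lemma, $\beta_i=0$ and $A_i=0$.

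Put $a_i=B_i^\circ$. We now take the terms of weights $w$ and $w-1$, and the value at $V=1$ of the terms of weight $w-2$. These are
$$\partial_0\mathcal D_iB_i+g_iK_i,\qquad \partial_0(\mathcal D_iC_i+\dot B_i)+\mathcal D_i\dot B_i,\qquad a_i''+g_ia_i . \tag{5.2}$$
Each is independent of $i$.

The first expression at $V=1$ gives $g_i=gb_i$ for some $g\in\mathcal O$. The coefficient of $V^{w-2}V'$ in $K_i$ is $-wK_i^\circ/(2b_i)$. Taking this coefficient in the first expression gives
$$4(w-1)(b_1a_1-b_2a_2)=w\,(K_1^\circ-K_2^\circ)\,g, \tag{5.3}$$
where $K_1^\circ\ne K_2^\circ$ by (2.3). The second expression at $V=1$ gives $b_1a_1'=b_2a_2'$. So $g$ is constant.

Differentiating the coefficients in the first expression now shows that $\mathcal D_i\dot B_i$ is independent of $i$. By the second expression, so is $\mathcal D_iC_i+\dot B_i$. No constant of integration arises here, because $w-2>0$. Setting $V=1$ gives $a_1'=a_2'$, and therefore $a_1'=a_2'=0$.

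The third expression reduces to $g(b_1a_1-b_2a_2)=0$. With (5.3), this forces $g=0$.

Thus $E=\partial(\partial+2b_iV)H_i$ for both $i$. Its primitive has the two representations (5.1), and so $E=\partial\mathcal F$.

### 5.4 The classification

Sections 3.3, 4.3, 5.1 and 5.2 give the exact range of the method of [8] for two families.

**Theorem 2.** *Let $m\ge2$. If the modified truncation of (1.1) succeeds for two distinct families, then a transformation (3.1) takes the equation to a member (2.5) of the generalised $P_{II}$ or Fordy–Gibbons hierarchy. Conversely, it succeeds for two families of every such member.*

Adding sections 4.2 and 5.3, we can dispense with the truncation altogether.

**Theorem 3.** *Let $m\ge5$, and let (1.1) have no term $VV^{(m-1)}$. The equation has two distinct admissible families if and only if a transformation (3.1) takes it to*
$$\mathcal F=0\quad(m=2n)\qquad\text{or}\qquad\partial\mathcal F=0\quad(m=2n+1).$$
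*Here $\mathcal F$ is given by (2.5). It belongs either to the generalised $P_{II}$ hierarchy, or, when $n\not\equiv1\pmod3$, to the generalised Fordy–Gibbons hierarchy. The residues of the two families are in the ratio $1:-1$ or $1:-2$ respectively.*

Condition (C) is automatic for Euler–Lagrange equations, since their linearisation is self-adjoint. It is also automatic when $E$ is odd in $V$. In the odd case one admissible family $c$ produces a second, $-c$. So for $m\ge5$, an odd equation with even one admissible family is equivalent to a member of the generalised $P_{II}$ hierarchy or its derivative.

## 6. Special cases

For $m=5$, Theorem 3 gives exactly the two equations
$$\partial\big[V''''-10V^2V''-10V(V')^2+6V^5+t_1(V''-2V^3)+(\kappa X+t_0)V\big]=0,$$
$$\partial\big[V''''-5V'V''-5V^2V''-5V(V')^2+V^5+(\kappa X+t_0)V\big]=0 .$$
They integrate to the two fourth order equations of symbol P1 that Cosgrove [4] labels F-XVII and F-XVIII. For $m=6$ and $m=7$ both hierarchies contribute. For $m=8$ and $m=9$ only the $P_{II}$ hierarchy does.

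The restriction $m\ge5$ cannot be removed. Chazy's equation IX [2, 3],
$$V'''=12(V')^2+72V^2V'+54V^4+\text{const},$$
has two admissible families of type I, with residues $(1\pm\sqrt5)/6$. Their ratio satisfies $\rho^2+3\rho+1=0$, which is the relation of section 4.2 with $w=3$. The derivative of this equation has order four, satisfies (C), and has two admissible families of type II. It is not equivalent to (2.5), since its dominant terms vanish at $V=1$.

Theorem 1 still applies to Chazy IX, with $\nu=8\pm4\sqrt5$; birational symmetries of this equation are studied in [18]. At order three, Chazy X provides families of different types. Chazy VIII has $g\ne0$, which is possible because the integration step of section 5.3 fails for $w=2$.

## 7. Conclusions

The Bäcklund transformation found by modified truncation in [8] depends only on the Painlevé test at one family of poles. Two such families determine the equation: in every order only the $P_{II}$ and Fordy–Gibbons hierarchies remain, with all their variable coefficients fixed up to the constants in (2.5). From order five onwards, under condition (C), the Painlevé test at two principal families without a resonance at $1$ gives the same equations and their derivatives.

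This is a classification within a stated class, and it does not complete the Painlevé classification in higher order. Theorem 3 says nothing about equations with a term $VV^{(m-1)}$, or with fewer than two admissible families. We have used the Painlevé test only as a hypothesis. For the meromorphy of solutions of the $P_{II}$ hierarchy, see [19].
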